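\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\X}{\mathbb X}
\newcommand{\B}{\mathcal B}
\newcommand{\be}{\mathbf e}
\newcommand{\G}{\mathbf G}
\newcommand{\M}{\mathbf M}
\newcommand{\C}{\mathbf C}
\newcommand{\K}{\mathbf K}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

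\title{A Tauberian theorem for the greedy algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{BBDK}, M. Berasategui, P. M. Bern\'a, S. J. Dilworth and D. Kutzarova considered bases for which the Ces\`aro or the de la Vall\'ee Poussin means of the greedy sums are bounded, and left open whether such bases are quasi-greedy. We prove that they are. More generally, we determine all positive regular methods for which summability of the greedy algorithm at every vector forces its convergence. The methods of Abel and Borel have this property. The logarithmic method does not, even for Schauder bases of a Hilbert space. Every regular Hausdorff method has it, whether positive or not. We also use means of greedy sums to obtain a lower Lorentz estimate for quasi-greedy bases of superreflexive spaces, which solves a problem from \cite{AAT}.
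\end{abstract}
\maketitle

\section{Introduction and background}\label{sec:intro}

Let $\X$ be a real or complex Banach space of infinite dimension. We call a sequence $\B=(\be_i)_{i\in\N}$ a \emph{basis} if its linear span $\X_0$ is dense in $\X$, it has biorthogonal functionals $(\be_i^*)_{i\in\N}$, and
$$
\alpha_1:=\sup_i\|\be_i\|<\infty,\qquad \alpha_2:=\sup_i\|\be_i^*\|<\infty .
$$
Neither totality nor a Schauder condition is assumed. We abbreviate $x(i):=\be_i^*(x)$. These coefficients tend to zero, so every $x\in\X$ has a \textbf{greedy ordering}: an injective map $\pi\colon\N\to\N$ whose range contains $\supp(x):=\{i:x(i)\ne0\}$ and for which $|x(\pi(j))|$ is non-increasing in $j$. The sets $\pi(\{1,\dots,m\})$ are the \textbf{greedy sets} of $x$, and the Thresholding Greedy Algorithm of S. V. Konyagin and V. N. Temlyakov \cite{KT} approximates $x$ by the \textbf{greedy sums}
$$
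\G_m^\pi(x):=\sum_{j=1}^m x(\pi(j))\,\be_{\pi(j)},\qquad m\ge0 .
$$

\begin{definition}
$\B$ is quasi-greedy if, for some $\C>0$, we have $\|\G_m^\pi(x)\|\le\C\|x\|$ for all $x\in\X$, all greedy orderings $\pi$ of $x$ and all $m$.
\end{definition}

By a theorem of P. Wojtaszczyk (\cite{Wo}, see also \cite{AABW}), this happens exactly when $\G_m^\pi(x)\to x$ for all $x$ and all its greedy orderings.

There are two classical ways to ask less of an expansion. One is to pass to a subsequence $(n_k)_k$ of the partial sums. For the greedy algorithm this was proposed by T. Oikhberg \cite{O}, who showed that it gives a larger class of bases if $\sup_k n_{k+1}/n_k=\infty$. M. Berasategui and P. M. Bern\'a proved that it gives nothing new when the quotients are bounded, first for Schauder bases \cite{BB1} and then for Markushevich bases \cite{BB2}. The other way is to take averages, as in Fej\'er's theorem, and it is the subject of this paper.

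A (regular summability) \textbf{method} is a scalar matrix $\M=(\mu_{n,m})_{n\ge1,\,m\ge0}$ such that
$$
\sup_n\sum_m|\mu_{n,m}|<\infty,\qquad \sum_m\mu_{n,m}=1\quad\forall n,\qquad \lim_n\mu_{n,m}=0\quad\forall m .
$$
It is \emph{positive} if its entries are nonnegative. The \textbf{greedy means} of $x$ are
$$
\M_n^\pi(x):=\sum_{m=0}^\infty\mu_{n,m}\,\G_m^\pi(x),
$$
provided that the series converges, as it always does for $x\in\X_0$.

\begin{definition}\label{def:MQG}
$\B$ is $\M$-quasi-greedy if, for some $\C>0$,
\begin{equation}\label{eq:MQG}
\|\M_n^\pi(x)\|\le\C\|x\|
\end{equation}
for all $x\in\X_0$, all greedy orderings $\pi$ of $x$ and all $n\in\N$.
\end{definition}

The means $\frac1n\sum_{m=1}^n\G_m^\pi$ and $\frac1n\sum_{m=n+1}^{2n}\G_m^\pi$ give the \emph{Ces\`aro} and the \emph{de la Vall\'ee Poussin quasi-greedy} bases, introduced in \cite{BBDK}. Quasi-greedy bases belong to both classes, and the converse was left open there. To our knowledge, the strongest conclusions available were those of that paper: such bases are quasi-greedy for largest coefficients, and they are quasi-greedy if they are also democratic. The Tauberian theorems of Hardy and Littlewood (see \cite{Ha}) do not help, since they require terms of order $1/m$, while the coefficients of a vector may decay much more slowly.

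We answer the question in the affirmative, and we solve the corresponding problem for every positive method. The dividing line is the following condition.

\begin{definition}\label{def:gaps}
A positive method $\M$ has bounded quotient gaps if there are an integer $L\ge2$ and $\delta>0$ such that for each $m\in\N$ some $n\in\N$ satisfies
\begin{equation}\label{eq:gaps}
\sum_{m\le k<Lm}\mu_{n,k}\ge\delta .
\end{equation}
\end{definition}

It is enough to check this for large $m$, at the price of increasing $L$. Our main result (Theorems~\ref{thm:main} and~\ref{thm:tauber} and Corollary~\ref{cor:char}) is that, \emph{for a positive method $\M$, the $\M$-summability of the greedy algorithm at every vector implies quasi-greediness for all bases if and only if $\M$ has bounded quotient gaps}. The methods of Ces\`aro, de la Vall\'ee Poussin, Abel and Borel satisfy the condition, and the logarithmic method fails it. For the method that selects a subsequence $(n_k)_k$, it reads $\sup_k n_{k+1}/n_k<\infty$, and we get back the characterization in \cite{O,BB2}.

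The central idea comes from the proof of the main theorem of \cite{BB2}. Berasategui and Bern\'a compare the coefficients at two greedy positions of comparable size. If their quotient is not small, a threshold estimate in the sense of \cite{DKK} controls the block between them. If it is small, the leading coordinates can be put back at a lower height almost for free, and this corrects the cardinality of a greedy set. In our setting no cardinality is good, since a mean need not cut sharply anywhere. We use the same alternative to build a long run of coefficients of equal modulus at a prescribed height, and then we place the gradual part of the cut inside that run. The cuts themselves come from Karamata's polynomial method \cite{Ka}. It applies here because a positive mean preserves the greedy ordering and can therefore be iterated.

Section~\ref{sec:MQG} contains the proof of the main estimate. In Section~\ref{sec:sum} we pass from uniform bounds to summability, and we treat Hausdorff methods without assuming positivity. In Section~\ref{sec:super} we use means of greedy sums to solve \cite[Problem 7]{AAT}. Section~\ref{sec:ex} discusses the classical methods and shows that Definition~\ref{def:gaps} cannot be relaxed, and Section~\ref{sec:q} lists two questions.

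We need a little more notation. For $x\in\X$, $\lambda>0$ and $A\subset\N$ finite, we put $\|x\|_\infty:=\max_i|x(i)|$, $P_A(x):=\sum_{i\in A}x(i)\be_i$, $\one_A:=\sum_{i\in A}\be_i$,
$$
A(x,\lambda):=\{i:|x(i)|\ge\lambda\},\qquad H(x,\lambda):=\{i:|x(i)|>\lambda\},
$$
and
\begin{equation}\label{eq:Phi}
\Phi(A):=\max\Big\{\Big\|\sum_{i\in A}c_i\be_i\Big\|:|c_i|\le1\Big\},\qquad \Phi(\emptyset):=0 .
\end{equation}
The set function $\Phi$ is monotone and subadditive. Moreover, $\Phi(A)\le\alpha_1|A|$, and $\|u\|\le\|u\|_\infty\Phi(\supp u)$ for $u\in\X_0$.

\section{$\M$-quasi-greedy bases}\label{sec:MQG}

In this section, $\M$ is a positive method satisfying \eqref{eq:gaps} and $\B$ is a basis satisfying \eqref{eq:MQG}. Our goal is to dominate the following maximal functional by the norm.

\begin{definition}
For $x\in\X_0$, let
\begin{equation}\label{eq:max}
\Omega(x):=\sup_{\lambda>0}\lambda\,\Phi(A(x,\lambda)),\qquad
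\tn{x}:=\Omega(x)+\sup_{\lambda>0}\|P_{A(x,\lambda)}(x)\| .
\end{equation}
\end{definition}

Both quantities are finite and absolutely homogeneous. Given $x\in\X_0$, a greedy ordering $\pi$ of $x$ and a scalar sequence $v$, we write
$$
T_v^\pi(x):=\sum_j v(j)\,x(\pi(j))\,\be_{\pi(j)} .
$$
If $v$ is nonnegative and non-increasing, then $\pi$ is also a greedy ordering of $T_v^\pi(x)$. On $\X_0$ we have $\M_n^\pi=T_w^\pi$ with $w(j)=\sum_{k\ge j}\mu_{n,k}$. Thus our hypotheses provide, for each $m\in\N$, a non-increasing $w_m\colon\N\to[0,1]$ such that
\begin{equation}\label{eq:w}
w_m(m)-w_m(Lm)\ge\delta\qquad\text{and}\qquad\|T_{w_m}^\pi(x)\|\le\C\|x\|
\end{equation}
for all $x\in\X_0$ and all its greedy orderings. This is all that we will use.

\begin{lemma}\label{lem:max}
Let $x,y\in\X_0$, and let $\pi$ be a greedy ordering of $x$.
\begin{enumerate}[\rm i)]
\item $\|\G_m^\pi(x)\|\le\tn{x}$ for all $m$.
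\item $\tn{x+y}\le8(\tn{x}+\tn{y})$.
\item $\tn{T_v^\pi(x)}\le2\tn{x}$ if $v\colon\N\to[0,1]$ is non-increasing.
\item $\tn{x}\le2\|x\|_\infty\Phi(\supp x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) We may assume that $1\le m\le|\supp x|$. Let $\lambda:=|x(\pi(m))|$. The nonzero coefficients of $P_{A(x,\lambda)}(x)-\G_m^\pi(x)$ have modulus $\lambda$ and lie in $A(x,\lambda)$, so this vector has norm at most $\Omega(x)$.

ii) Let $U:=A(x,\lambda/2)\cup A(y,\lambda/2)$. Then $A(x+y,\lambda)\subset U$ and $\lambda\Phi(U)\le2\Omega(x)+2\Omega(y)$, so $\Omega(x+y)\le2\Omega(x)+2\Omega(y)$. Thresholding at $\lambda$ changes each coefficient by less than $\lambda$. Hence
$$
P_{A(x+y,\lambda)}(x+y)-P_{A(x,\lambda)}(x)-P_{A(y,\lambda)}(y)
$$
has coefficients bounded by $3\lambda$. It is supported in $U$, so its norm is at most $6\Omega(x)+6\Omega(y)$. Adding the two estimates gives ii).

iii) Let $z:=T_v^\pi(x)$. Clearly $\Omega(z)\le\Omega(x)$. A nonempty set $A(z,\lambda)$ has the form $\pi(\{1,\dots,k\})$, and then
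$$
P_{A(z,\lambda)}(z)=\sum_{j<k}\big(v(j)-v(j+1)\big)\G_j^\pi(x)+v(k)\G_k^\pi(x).
$$
By i), the norm of this vector is at most $\tn{x}$.

iv) Each of the two terms of $\tn{x}$ is at most $\|x\|_\infty\Phi(\supp x)$.
\end{proof}

The next lemma is the threshold estimate. The first half of its proof shows that $\B$ is quasi-greedy for largest coefficients. The second half is the passage from that property to near unconditionality, which is due to F. Albiac, J. L. Ansorena and M. Berasategui \cite[Theorem 2.6]{AAB}. We include it in the form that we need.

\begin{lemma}\label{lem:flat}
For each $0<t\le1$ there is $\theta(t)<\infty$ such that
\begin{equation}\label{eq:flat}
\lambda\,\Phi(A(x,\lambda))\le\theta(t)\|x\|
\end{equation}
whenever $x\in\X_0$, $\lambda>0$ and $t\|x\|_\infty\le\lambda$.
\end{lemma}

\begin{proof}
We first find $\Gamma\ge1$ such that, for $x\in\X_0$,
\begin{equation}\label{eq:qglc}
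\|x\|_\infty\le1\quad\Longrightarrow\quad\Phi(B)\le\Gamma\|x\|,\quad\text{where }B:=A(x,1).
\end{equation}
If $|B|<2L$, then $\Phi(B)\le2L\alpha_1\alpha_2\|x\|$. Suppose that $|B|\ge2L$, and put $m:=\lfloor|B|/(2L)\rfloor$ and $C_1:=2\C/\delta$.

Let $y\in\X_0$ satisfy $\|y\|_\infty\le1$ and $|A(y,1)|\ge2Lm$, and let $D,E\subset A(y,1)$ be disjoint sets of cardinality $m$. Take a greedy ordering of $y$ that lists $D$ in positions $1,\dots,m$ and $E$ in positions $Lm+1,\dots,Lm+m$. Average $T_{w_m}^\pi(y)$ over the orderings obtained by permuting $D$ and $E$ separately. The result is $aP_D(y)+bP_E(y)+y'$, where $a\ge w_m(m)$, $b\le w_m(Lm)$ and $y'$ vanishes on $D\cup E$. If we exchange the positions of $D$ and $E$, we get $bP_D(y)+aP_E(y)+y'$ instead. Subtracting and using \eqref{eq:w}, we obtain
\begin{equation}\label{eq:swap}
\|P_D(y)-P_E(y)\|\le C_1\|y\| .
\end{equation}

Given $D_1\subset B$ of cardinality $m$, complete it to a family $D_1,\dots,D_L$, $E_1,\dots,E_L$ of disjoint subsets of $B$ of cardinality $m$. Let
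$$
y:=\sum_{l=1}^L\big(P_{D_l}(x)-P_{E_l}(x)\big).
$$
By \eqref{eq:swap} for $x$, we have $\|y\|\le LC_1\|x\|$. By \eqref{eq:swap} for $y$, we have $\|P_{D_1}(x)+P_{E_1}(x)\|\le LC_1^2\|x\|$. Therefore
$$
\|P_{D_1}(x)\|\le C_2\|x\|,\qquad C_2:=(C_1+LC_1^2)/2 .
$$
If $D\subset B$ and $|D|<m$, pick $E\subset B\setminus D$ with $|E|=m$. The average of $P_{D\cup E'}(x)$ over the sets $E'\subset E$ of cardinality $m-|D|$ is $P_D(x)+(1-|D|/m)P_E(x)$, so $\|P_D(x)\|\le2C_2\|x\|$. As $|B|\le4Lm$, it follows that $\|P_D(x)\|\le8LC_2\|x\|$ for every $D\subset B$. By convexity, the same bound holds for $\sum_{i\in B}c_ix(i)\be_i$ with $0\le c_i\le1$. Separating real and imaginary, positive and negative parts, we get $\Phi(B)\le32LC_2\|x\|$. This proves \eqref{eq:qglc}.

Now let $s:=1-1/(2\Gamma)$. Suppose that $\|x\|_\infty\le b$, and let $B:=A(x,sb)$. Raising the moduli of the coefficients on $B$ to $b$ changes $x$ by at most $b\Phi(B)/(2\Gamma)$ in norm. So \eqref{eq:qglc} gives $b\Phi(B)\le\Gamma\|x\|+b\Phi(B)/2$, whence
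$$
b\Phi(B)\le2\Gamma\|x\|,\qquad\|x-P_B(x)\|\le(1+2\Gamma)\|x\|,\qquad\|x-P_B(x)\|_\infty\le sb .
$$
Let $r$ be the least positive integer with $s^r\le t$. Start with $b=\lambda/t$ and repeat this step $r$ times. We cover $A(x,\lambda)$ by sets $B_0,\dots,B_{r-1}$ with $\lambda\Phi(B_j)\le2\Gamma(1+2\Gamma)^j\|x\|$. Hence \eqref{eq:flat} holds with $\theta(t)=(1+2\Gamma)^r$.
\end{proof}

The weights $w_m$ need not take the values $0$ and $1$ anywhere. We now replace them by weights that do, at the cost of an error that is small compared with $\tn{x}$.

\begin{lemma}\label{lem:cut}
There are non-increasing sequences $v_m\colon\N\to[0,1]$, $m\in\N$, with $v_m(m)=1$ and $v_m(Lm)=0$, that have the following property. For each $\e>0$ there is $C_\e$ such that
$$
\|T_{v_m}^\pi(x)\|\le C_\e\|x\|+\e\tn{x}
$$
for all $m\in\N$, all $x\in\X_0$ and all greedy orderings $\pi$ of $x$.
\end{lemma}

\begin{proof}
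Fix an integer $r\ge2/\delta$. For $1\le i\le r$, let $g_i\colon[0,1]\to[0,1]$ be the continuous function that is $0$ on $[0,(i-1)/r]$, is $1$ on $[i/r,1]$, and is affine in between. By \eqref{eq:w}, $[w_m(Lm),w_m(m)]$ contains one of the intervals $[(i-1)/r,i/r]$. For such an $i$, put $v_m:=g_i\circ w_m$.

Given $\e>0$, choose polynomials $q_i(\tau)=\sum_{l\ge1}q_{i,l}\tau^l$ with $\int_0^1|g_i'-q_i'|\le\e$, and let $C_\e:=\max_i\sum_l|q_{i,l}|\C^l$. Since $\pi$ is a greedy ordering of each vector $T^\pi_{w_m^l}(x)$, iterating \eqref{eq:w} yields $\|T^\pi_{w_m^l}(x)\|\le\C^l\|x\|$. Thus $\|T^\pi_{q_i\circ w_m}(x)\|\le C_\e\|x\|$.

Let $h:=(g_i-q_i)\circ w_m$, and take $N>|\supp x|$. Summation by parts and Lemma~\ref{lem:max} i) give
$$
\|T_h^\pi(x)\|\le\Big(\sum_{j<N}|h(j)-h(j+1)|+|h(N)|\Big)\tn{x}\le\e\tn{x},
$$
because $w_m$ is monotone and $g_i(0)=q_i(0)=0$.
\end{proof}

We will remove leading coordinates by means of the maps
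\begin{equation}\label{eq:R}
R_m^\pi(x):=x-T_{v_m}^\pi(x).
\end{equation}
The vector $R_m^\pi(x)$ vanishes at $\pi(j)$ for $j\le m$, and it agrees with $x$ at $\pi(j)$ for $j\ge Lm$. None of its coefficients is larger in modulus than the corresponding coefficient of $x$. To avoid keeping track of constants, we work with sequences of vectors.

\begin{definition}
A sequence $(x_k)_k\subset\X_0$ is negligible if $\|x_k\|\to0$ and $\sup_k\tn{x_k}<\infty$.
\end{definition}

\begin{remark}\label{rem:neg}
Lemmas~\ref{lem:max} and~\ref{lem:cut} give the following rules.
\begin{enumerate}[\rm a)]
\item Subsequences, sums and differences of negligible sequences are negligible.
\item If $(u_k)_k\subset\X_0$ and $\|u_k\|_\infty\Phi(\supp u_k)\to0$, then $(u_k)_k$ is negligible.
\item If $(x_k)_k$ is negligible, so is $(R_{m_k}^{\pi_k}(x_k))_k$, for any $m_k\in\N$ and any greedy orderings $\pi_k$ of $x_k$.
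\item If $(x_k)_k$ is negligible and $\sup_k|F_k|<\infty$, then $(x_k-P_{F_k}(x_k))_k$ is negligible. This follows from a) and b).
\end{enumerate}
Negligibility is also preserved if we apply one rule for some values of $k$ and another for the rest.
\end{remark}

A long run of coefficients of modulus $\lambda$ allows us to get rid of all the coefficients above $\lambda$ without touching those below it.

\begin{lemma}\label{lem:run}
Let $(y_k)_k$ be negligible and let $\lambda_k>0$. Suppose that $E_k\subset\{i:|y_k(i)|=\lambda_k\}$ and $|H(y_k,\lambda_k)|\le4L|E_k|$ for all $k$. Then there is a negligible sequence $(z_k)_k$ such that
$$
\|z_k\|_\infty\le\lambda_k\qquad\text{and}\qquad\supp(y_k-z_k)\subset H(y_k,\lambda_k)\cup E_k .
$$
\end{lemma}

\begin{proof}
Consider the following operation on a vector $y\in\X_0$, for a given $\lambda$. Let $H:=H(y,\lambda)$; this set occupies the first $|H|$ positions of any greedy ordering $\pi$ of $y$. If $|H|<L$, replace $y$ by $y-P_H(y)$. Otherwise, replace $y$ by $R_m^\pi(y)$, where $m:=\lfloor|H|/L\rfloor\ge|H|/(2L)$. In both cases only coordinates in $H$ change, and at most $(1-\frac1{2L})|H|$ coefficients of modulus greater than $\lambda$ remain.

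Fix $r$ with $4L(1-\frac1{2L})^r\le1/L$, and apply the operation $r$ times to each $y_k$, with $\lambda=\lambda_k$. Since $r$ does not depend on $k$, the resulting sequence $(y_k')_k$ is negligible by Remark~\ref{rem:neg}. The vector $y_k'$ agrees with $y_k$ outside $H(y_k,\lambda_k)$, and $H_k':=H(y_k',\lambda_k)$ is a subset of $H(y_k,\lambda_k)$ of cardinality $h_k\le|E_k|/L$.

If $h_k=0$, let $z_k:=y_k'$. Otherwise, choose a greedy ordering $\pi_k$ of $y_k'$ that lists $H_k'$ first and $E_k$ immediately afterwards, and let $z_k:=R_{h_k}^{\pi_k}(y_k')$. Then $z_k$ vanishes on $H_k'$, so $\|z_k\|_\infty\le\lambda_k$. Since $Lh_k\le|E_k|$, it agrees with $y_k'$ outside $H_k'\cup E_k$. By Remark~\ref{rem:neg}, $(z_k)_k$ is negligible.
\end{proof}

We next show that such a run can always be created. This is where the alternative from \cite{BB2} enters.

\begin{proposition}\label{prop:cap}
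Let $(x_k)_k$ be negligible and let $\lambda_k>0$. After passing to a subsequence, there is a negligible sequence $(z_k)_k$ such that
$$
\|z_k\|_\infty\le\lambda_k\qquad\text{and}\qquad\supp(x_k-z_k)\subset H(x_k,\lambda_k).
$$
\end{proposition}

\begin{proof}
Let $H_k:=H(x_k,\lambda_k)$ and $h_k:=|H_k|$. If $h_k<2L$ for infinitely many $k$, take $z_k:=x_k-P_{H_k}(x_k)$ for those $k$. So we may assume that $h_k\ge2L$ for all $k$. Fix greedy orderings $\pi_k$ of $x_k$, and put
$$
m_k:=\Big\lfloor\frac{h_k}{2L}\Big\rfloor\ge\frac{h_k}{4L},\qquad b_k:=|x_k(\pi_k(m_k))|>\lambda_k,\qquad y_k:=R_{m_k}^{\pi_k}(x_k).
$$
The sequence $(y_k)_k$ is negligible, $y_k$ agrees with $x_k$ outside $H_k$, and $\|y_k\|_\infty\le b_k$.

\medskip
\noindent\emph{\textbf{Claim:}} Along a subsequence, there are sets $E_k\subset H_k$ such that
\begin{equation}\label{eq:E}
|E_k|\ge\frac{h_k}{4L},\qquad\lambda_k\Phi(E_k)\to0,\qquad\sup_k\frac{\|P_{E_k}(y_k)\|_\infty}{\lambda_k}<\infty .
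\end{equation}
Passing to a subsequence, we are in one of two cases.

\smallskip
\noindent\emph{Case 1: $\lambda_k/b_k\to0$.} Let $E_k:=\pi_k(\{1,\dots,m_k\})$. Then $P_{E_k}(y_k)=0$. Since $E_k\subset A(x_k,b_k)$,
$$
\lambda_k\Phi(E_k)\le\frac{\lambda_k}{b_k}\,\Omega(x_k)\longrightarrow0 .
$$

\noindent\emph{Case 2: $t:=\inf_k\lambda_k/b_k>0$.} Let $E_k:=\pi_k(\{Lm_k+1,\dots,h_k\})$, so that $|E_k|\ge h_k/2$. On this set $y_k$ agrees with $x_k$, so $E_k\subset A(y_k,\lambda_k)$. As $t\|y_k\|_\infty\le\lambda_k$, Lemma~\ref{lem:flat} gives
$$
\lambda_k\Phi(E_k)\le\theta(t)\|y_k\|\longrightarrow0 .
$$
The claim follows. Now define
$$
\widetilde y_k:=y_k-P_{E_k}(y_k)+\lambda_k\one_{E_k}.
$$
By \eqref{eq:E} and Remark~\ref{rem:neg} a), b), the sequence $(\widetilde y_k)_k$ is negligible. Moreover, $\widetilde y_k$ equals $\lambda_k$ on $E_k$ and agrees with $x_k$ outside $H_k$. In particular, $H(\widetilde y_k,\lambda_k)\subset H_k$, and this set has at most $4L|E_k|$ elements. Lemma~\ref{lem:run}, applied to $(\widetilde y_k)_k$, provides $(z_k)_k$.
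\end{proof}

We are ready for the main estimate.

\begin{theorem}\label{thm:main}
Let $\M$ be a positive method with bounded quotient gaps, and let $\B$ be an $\M$-quasi-greedy basis of a Banach space. Then $\B$ is quasi-greedy. In fact, there is $\K>0$ such that
\begin{equation}\label{eq:K}
\tn{x}\le\K\|x\|\qquad\forall x\in\X_0 .
\end{equation}
\end{theorem}

\begin{proof}
If \eqref{eq:K} fails for every $\K$, there is a negligible sequence $(x_k)_k$ with $\tn{x_k}=1$ for all $k$.

We first show that $\Omega(x_k)\to0$. If not, there are $0<c\le1$ and $\lambda_k>0$ with $\lambda_k\Phi(A(x_k,\lambda_k))\ge c$ along a subsequence. Apply Proposition~\ref{prop:cap} to that subsequence, at the heights $2\lambda_k/c$. The resulting vectors $z_k$ satisfy $\frac c2\|z_k\|_\infty\le\lambda_k$ and
$$
A(x_k,\lambda_k)\subset H(x_k,2\lambda_k/c)\cup A(z_k,\lambda_k).
$$
By Lemma~\ref{lem:flat},
$$
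c\le\lambda_k\Phi(A(x_k,\lambda_k))\le\frac c2\,\Omega(x_k)+\theta(c/2)\|z_k\|\le\frac c2+\theta(c/2)\|z_k\|,
$$
which is impossible because $\|z_k\|\to0$.

Since $\tn{x_k}=1$ and $\Omega(x_k)\to0$, for large $k$ we can choose new heights $\lambda_k>0$ with $\|P_{A(x_k,\lambda_k)}(x_k)\|\ge1/2$. Apply Proposition~\ref{prop:cap} at these heights. The vector
$$
x_k-z_k-P_{A(x_k,\lambda_k)}(x_k)=-P_{A(x_k,\lambda_k)}(z_k)
$$
has coefficients bounded by $\lambda_k$, so its norm is at most $\Omega(x_k)$. Therefore, along a subsequence,
$$
\frac12\le\|x_k\|+\|z_k\|+\Omega(x_k)\longrightarrow0 .
$$
This contradiction proves \eqref{eq:K}.

By Lemma~\ref{lem:max} i), $\|P_A(x)\|\le\K\|x\|$ whenever $A$ is a greedy set of $x\in\X_0$. Let now $A$ be a greedy set of an arbitrary $x\in\X$. Increase the moduli of the coefficients on $A$ by $\e>0$. Then $A$ is a greedy set of every vector close enough to the new one. By density, and letting $\e\to0$, the inequality holds for $x$ as well.
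\end{proof}

\begin{corollary}\label{cor:cesaro}
The classes of quasi-greedy, Ces\`aro quasi-greedy and de la Vall\'ee Poussin quasi-greedy bases coincide.
\end{corollary}

\begin{proof}
For the Ces\`aro means, \eqref{eq:gaps} holds with $n=2m$, $L=2$ and $\delta=1/2$. For the de la Vall\'ee Poussin means, it holds with $n=m$, $L=3$ and $\delta=1$.
\end{proof}

\section{$\M$-summability of the greedy algorithm}\label{sec:sum}

Greedy means are not linear, so passing from pointwise to uniform bounds requires an argument. Results of this type are given in \cite{Wo} for greedy sums, in \cite{O} for subsequences, and in \cite{BBDK} for the means studied there. We follow the gliding hump construction of \cite{Wo}, with random signs added to handle infinite rows.

\begin{proposition}\label{prop:ubp}
Let $\M$ be any method. Suppose that every $x\in\X$ has a greedy ordering $\pi$ for which the means $\M_n^\pi(x)$ exist and form a bounded sequence. Then $\B$ is $\M$-quasi-greedy.
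\end{proposition}

\begin{proof}
Put $V:=\alpha_1\alpha_2\sup_n\sum_m|\mu_{n,m}|$. Call a vector \emph{strict} if its nonzero coefficients have distinct moduli. The greedy sums of a strict vector do not depend on $\pi$, so we omit $\pi$ for such vectors. If $\pi$ is a greedy ordering of $x\in\X_0$, then $x$ is a limit of strict vectors with the same support for which $\pi$ is a greedy ordering. Thus, if $\B$ is not $\M$-quasi-greedy, the quotients $\|\M_n(x)\|/\|x\|$ are unbounded over $n\in\N$ and strict $x\in\X_0\setminus\{0\}$.

They remain unbounded if $x$ is required to vanish on a given finite set $F$. Indeed, let $x$ be strict and $y:=x-P_F(x)$. Then $\G_m(x)-\G_m(y)$ is a sum of at most $2|F|$ terms $\pm x(i)\be_i$, so
$$
\|\M_n(x)-\M_n(y)\|\le2|F|V\|x\|,\qquad\text{while}\qquad\|y\|\le(1+\alpha_1\alpha_2|F|)\|x\| .
$$
Hence we can choose inductively integers $n_l$ and disjointly supported strict vectors $x_l\in\X_0$ such that, with $N_l:=\sum_{j<l}|\supp x_j|$,
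$$
\|x_l\|\le2^{-l},\qquad N_l\|x_l\|\le1,\qquad\|\M_{n_l}(x_l)\|\ge l,
$$
and such that $\|x_{l+1}\|_\infty$ is smaller than the modulus of each nonzero coefficient of $x_l$.

For $\e\in\{-1,1\}^\N$, let $x_\e:=\sum_l\e_lx_l$. This vector has a unique greedy ordering, which is the same for all $\e$. If $\e$ and $\e'$ differ exactly at the index $l$, then
$$
\G_m(x_\e)-\G_m(x_{\e'})=2\e_l\,\G_{\max\{m-N_l,0\}}(x_l).
$$
The last greedy sum differs from $\G_m(x_l)$ in at most $N_l$ terms, so
$$
\|\M_{n_l}(x_\e)-\M_{n_l}(x_{\e'})\|\ge2(l-V).
$$
On the other hand, $\e\mapsto\sup_n\|\M_n(x_\e)\|$ is a finite Borel function. It is therefore bounded by some constant $c$ on a set of Haar measure greater than $1/2$. For each $l$, that set contains two points that differ exactly at $l$. So $l-V\le c$ for all $l$, which is absurd.
\end{proof}

\begin{theorem}\label{thm:tauber}
Let $\M$ be a positive method with bounded quotient gaps. For a basis $\B$ of a Banach space $\X$, the following conditions are equivalent.
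\begin{enumerate}[\rm i)]
\item $\B$ is quasi-greedy.
\item For every $x\in\X$ and every greedy ordering $\pi$ of $x$, the means $\M_n^\pi(x)$ exist and converge to $x$.
\item Every $x\in\X$ has a greedy ordering $\pi$ for which the means $\M_n^\pi(x)$ exist and are bounded.
\item $\B$ is $\M$-quasi-greedy.
\end{enumerate}
\end{theorem}

\begin{proof}
For any method, i) implies ii) by Wojtaszczyk's theorem and regularity, ii) trivially implies iii), and iii) implies iv) by Proposition~\ref{prop:ubp}. Theorem~\ref{thm:main} closes the cycle.
\end{proof}

Together with Example~\ref{ex:hilbert}, this gives the characterization announced in the introduction.

\begin{corollary}\label{cor:char}
For a positive method $\M$, the following conditions are equivalent.
\begin{itemize}
\item $\M$ has bounded quotient gaps.
\item Every $\M$-quasi-greedy basis of a Banach space is quasi-greedy.
\item Every basis of a Banach space that satisfies condition {\rm ii)} of Theorem~\ref{thm:tauber} is quasi-greedy.
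\item Every semi-normalized Schauder basis of a Hilbert space that satisfies that condition is quasi-greedy.
\end{itemize}
\end{corollary}

For an important family of methods, positivity is not needed. The \emph{regular Hausdorff methods} (see \cite[Chapter XI]{Ha}) are given by
$$
\mu_{n,m}=\binom nm\int\tau^m(1-\tau)^{n-m}\,d\nu(\tau)\quad(m\le n),\qquad\mu_{n,m}=0\quad(m>n),
$$
where $\nu$ is a finite scalar Borel measure on $(0,1]$ with $\nu((0,1])=1$. They include the Ces\`aro and H\"older methods of every positive order and the Euler methods. We reduce them to the positive case by Wiener's local division argument.

\begin{proposition}\label{prop:hausdorff}
The four conditions of Theorem~\ref{thm:tauber} are equivalent for every regular Hausdorff method.
\end{proposition}

\begin{proof}
Only iv) $\Rightarrow$ i) needs proof. Let $\sigma$ be the image of $\nu$ under $\tau\mapsto-\log\tau$. Take a real $U\in L_1(\R)$ with $\widehat U=1$ on $[-1,1]$, and put $U_a(s):=aU(as)$. Since $\sigma(\R)=1$,
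$$
\|U_a-U_a*\sigma\|_1\le\int\|U-U(\cdot-as)\|_1\,d|\sigma|(s)\xrightarrow[a\to0]{}0 .
$$
Fix $a>0$ such that $h:=U_a-U_a*\sigma$ satisfies $\|h\|_1<1$. Let $F$ be a Fej\'er kernel on $\R$ with $\widehat F$ supported in $[-a,a]$. It is a probability density which is positive almost everywhere. Since $1-\widehat h=\widehat\sigma$ on $[-a,a]$, the function $g:=F+F*h+F*h*h+\cdots\in L_1(\R)$ satisfies $g*\sigma=F$.

For $x\in\X_0$ and a greedy ordering $\pi$ of $x$, consider the bounded continuous function
$$
f(s):=\sum_{m\ge0}\exp(-e^s)\frac{e^{ms}}{m!}\,\G_m^\pi(x),\qquad s\in\R .
$$
The identity $\sum_{n\ge m}e^{-R}\frac{R^n}{n!}\binom nm\tau^m(1-\tau)^{n-m}=e^{-R\tau}\frac{(R\tau)^m}{m!}$ gives
$$
(f*\sigma)(s)=\sum_{n\ge1}\exp(-e^s)\frac{e^{ns}}{n!}\,\M_n^\pi(x).
$$
Hence $\|(f*\sigma)(s)\|\le\C\|x\|$, and so $\|(f*F)(s)\|\le\C\|g\|_1\|x\|$ for all $s$.

Let $\xi$ be a random variable with density $F$, and let $Y_n$ be, conditionally on $\xi$, a Poisson variable with mean $ne^{-\xi}$. Then
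$$
(f*F)(\log n)=\sum_m\mathbb P(Y_n=m)\,\G_m^\pi(x).
$$
The variables $Y_n/n$ converge in distribution to $e^{-\xi}$. Thus $(\mathbb P(Y_n=m))_{n,m}$ is a positive method, and
$$
\mathbb P(m\le Y_m<2m)\longrightarrow\mathbb P(1<e^{-\xi}<2)>0 .
$$
This method has bounded quotient gaps, and Theorem~\ref{thm:main} applies to it.
\end{proof}

\section{Quasi-greedy bases in superreflexive spaces}\label{sec:super}

Means of greedy sums also give information on bases that are already known to be quasi-greedy. Let
$$
s_m:=\inf\Big\{\Big\|\sum_{i\in A}\e_i\be_i\Big\|:m\le|A|<\infty,\ |\e_i|=1\Big\},\qquad s_0:=0,
$$
be the lower democracy function of $\B$, and let $(x_m^*)_m$ be the non-increasing rearrangement of $(|x(i)|)_i$. F. Albiac, J. L. Ansorena and V. N. Temlyakov ask in \cite[Problem 7]{AAT} whether, for every quasi-greedy basis of a superreflexive space, there are $q<\infty$ and $C>0$ such that
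\begin{equation}\label{eq:lorentz}
\Big(\sum_{m=1}^\infty(x_m^*s_m)^q\,\frac{s_m-s_{m-1}}{s_m}\Big)^{1/q}\le C\|x\|\qquad\forall x\in\X .
\end{equation}
This was known in Hilbert spaces \cite{Wo}, for almost greedy bases \cite{ABW}, and for unconditional bases (see \cite{AAT}). We prove it in general.

A quasi-greedy basis satisfies \eqref{eq:K}, by Theorem~\ref{thm:main} for the Ces\`aro method. Our first step is to bound a single jump by the difference of two adjacent means.

\begin{lemma}\label{lem:jump}
Suppose that \eqref{eq:K} holds. Let $x\in\X_0$, let $\lambda_1,\dots,\lambda_{2n}>0$ satisfy $\lambda_{k+1}\le\lambda_k/2$, and put $y_k:=P_{A(x,\lambda_k)}(x)$. Then
$$
\|y_{n+1}-y_n\|\le2\K\,\Big\|\frac1n\sum_{k=n+1}^{2n}y_k-\frac1n\sum_{k=1}^ny_k\Big\| .
$$
\end{lemma}

\begin{proof}
The difference of the two means is $z=\sum_{k=1}^{2n-1}c_kd_k$, where $d_k:=y_{k+1}-y_k$ and $c_k:=\min\{k,2n-k\}/n$. The nonzero coefficients of $d_k$ have moduli in $[\lambda_{k+1},\lambda_k)$. For $k<n$ we have $c_k\ge2^{k-n}$ and $\lambda_{k+1}\ge2^{n-k-1}\lambda_n$. So the nonzero coefficients of $c_kd_k$ have modulus at least $\lambda_n/2\ge\lambda_{n+1}$. As $c_n=1$, it follows that
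$$
\sum_{k\le n}c_kd_k=P_{A(z,\lambda_{n+1})}(z)\qquad\text{and}\qquad\sum_{k<n}c_kd_k=P_{A(z,\lambda_n)}(z)+u,
$$
where $\supp(u)\subset A(z,\lambda_n/2)$ and $\|u\|_\infty\le\lambda_n$. Thus $\|u\|\le2\Omega(z)$. Subtracting the two identities, we get $\|d_n\|\le2\tn{z}\le2\K\|z\|$.
\end{proof}

An \emph{$\e$-tree of height $r$} is a family of vectors $u_\omega$, indexed by the binary words of length at most $r$, such that $u_\omega=(u_{\omega0}+u_{\omega1})/2$ and $\|u_{\omega0}-u_{\omega1}\|\ge\e$ whenever $\omega$ has length less than $r$. We use the following theorem of R. C. James \cite{Ja}: if $\X$ is superreflexive, then for each $\e>0$ there is $r$ such that the unit ball of $\X$ contains no $\e$-tree of height $r$.

\begin{theorem}\label{thm:super}
Let $\B$ be a quasi-greedy basis of a superreflexive Banach space $\X$. There are $q<\infty$ and $C>0$ such that
\begin{equation}\label{eq:strong}
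\Big(\sum_{j\in\Z}\big(2^{-j}\Phi(A(x,2^{-j}))\big)^q\Big)^{1/q}\le C\|x\|\qquad\forall x\in\X .
\end{equation}
Consequently, \eqref{eq:lorentz} holds with the constant $2C$.
\end{theorem}

\begin{proof}
It suffices to prove \eqref{eq:strong} for nonzero $x\in\X_0$, since we can then apply it to the vectors $P_{A(x,\lambda)}(x)$ and let $\lambda\to0$. Choose $r$ such that the unit ball contains no $\frac1{8\K}$-tree of height $r$, and let $q:=r+1$. Put $S_j:=P_{A(x,2^{-j})}(x)$. The \emph{oscillation} of a finite interval $J\subset\Z$ is the diameter of $\{S_j:j\in J\}$.

\medskip
\noindent\emph{\textbf{Claim:}} An interval $J$ of oscillation at most $\rho>0$ can be split into at most $2^r$ intervals of oscillation at most $\rho/2$.

\smallskip
Let $j_1:=\min J$, and let $j_{k+1}$ be the first $j\in J$ after $j_k$ with $\|S_j-S_{j_k}\|>\rho/4$, if there is one. These points are the left endpoints of a partition of $J$ into intervals of oscillation at most $\rho/2$. Suppose that $j_1,\dots,j_{2^r}$ are all defined. Average the vectors $(S_{j_k}-S_{j_1})/\rho$ over each dyadic subinterval of $\{1,\dots,2^r\}$. By Lemma~\ref{lem:jump}, these averages form a $\frac1{8\K}$-tree of height $r$ in the unit ball. This contradicts the choice of $r$ and proves the claim.

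\medskip
Take a finite interval on which $S_j$ goes from $0$ to $x$. Its oscillation is at most $\rho_0:=2\K\|x\|$. Applying the claim $l$ times, we split it into at most $2^{rl}$ intervals of oscillation at most $2^{-l}\rho_0$. So fewer than $2^{rl}$ of the vectors $d_j:=S_j-S_{j-1}$ have norm greater than $2^{-l}\rho_0$, and
$$
\sum_j\|d_j\|^q\le\sum_{l\ge1}2^{rl}(2^{1-l}\rho_0)^q=(2\rho_0)^q .
$$
Since $\supp(d_j)=A(d_j,2^{-j})$, \eqref{eq:K} gives $2^{-j}\Phi(\supp d_j)\le\K\|d_j\|$. By subadditivity,
$$
2^{-j}\Phi(A(x,2^{-j}))\le\K\sum_{l\ge0}2^{-l}\|d_{j-l}\|,
$$
and \eqref{eq:strong} follows from Minkowski's inequality.

Finally, the indices $m$ with $2^{-j}\le x_m^*<2^{1-j}$ satisfy $m\le N:=|A(x,2^{-j})|$. Their contribution to the sum in \eqref{eq:lorentz} is at most $(2^{1-j}s_N)^q$, and $s_N\le\Phi(A(x,2^{-j}))$. Summing over $j$ completes the proof.
\end{proof}

\section{Examples}\label{sec:ex}

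We begin by testing Definition~\ref{def:gaps} on some classical methods. If a method has a continuous parameter, we restrict it to a sequence of values, which only weakens the summability hypothesis.

\begin{itemize}
\item \emph{Abel:} $\mu_{n,m}=(1-e^{-1/n})e^{-m/n}$. Row $m$ gives mass $e^{-1}-e^{-2}$ to $[m,2m)$, so the quotient gaps are bounded.
\item \emph{Borel:} $\mu_{n,m}=e^{-n}n^m/m!$. The mass that row $2m$ gives to $[m,3m)$ tends to $1$, so the quotient gaps are bounded.
\item \emph{Weighted means:} $\mu_{n,m}=p_m/W_n$ for $1\le m\le n$, where $p_m>0$ and $W_n:=p_1+\dots+p_n\to\infty$. The largest mass given to $[m,Lm)$ is $1-W_{m-1}/W_{Lm-1}$. So the quotient gaps are bounded if and only if $\liminf_mW_{Lm}/W_m>1$ for some $L$. For $p_m=m^\beta$, this holds if $\beta>-1$. It fails for $\beta=-1$, which is the logarithmic method.
\end{itemize}

The next construction completes the proof of Corollary~\ref{cor:char}. As in \cite[Proposition 3.1]{O}, conditional blocks are placed in the gaps. We build the blocks from the weight of K. I. Babenko \cite{Ba} in order to stay in a Hilbert space.

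\begin{example}\label{ex:hilbert}
Let $\M$ be a positive method that does not have bounded quotient gaps. There is a semi-normalized Schauder basis $\B$ of a Hilbert space $\X$ with the following properties.
\begin{enumerate}[\rm a)]
\item $\sum_m\mu_{n,m}\|x-\G_m^\pi(x)\|$ is finite for all $n$ and tends to $0$, for every $x\in\X$ and every greedy ordering $\pi$ of $x$. In particular, $\M_n^\pi(x)\to x$.
\item $\B$ is not quasi-greedy.
\end{enumerate}
\end{example}

\begin{proof}
By hypothesis, for each $l\in\N$ there is $m_l\in\N$ such that
$$
\sup_n\sum_{m\in J_l}\mu_{n,m}\le4^{-l},\qquad\text{where }J_l:=[m_l,128^lm_l).
$$
Split $\N$ into consecutive intervals $I_l$ with $|I_l|=16^lm_l$. For a scalar sequence $x$, let
$$
Q_l(x):=\frac1{11\sqrt{m_l}}\int_{-\pi}^{\pi}\Big|\sum_{j\in I_l}x(j)e^{\mathrm ijs}\Big|^2\frac{ds}{\sqrt{|s|}} .
$$
Suppose that $x$ has at most $N$ nonzero coordinates in $I_l$. Use the Cauchy--Schwarz inequality for $|s|\le1/N$ and Parseval's identity for $|s|>1/N$. Since $4+2\pi<11$, we get
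\begin{equation}\label{eq:Q}
Q_l(x)\le\sqrt{N/m_l}\;\|P_{I_l}(x)\|_2^2 .
\end{equation}
In particular, for every $x$,
\begin{equation}\label{eq:Q2}
Q_l(x)\le4^l\|P_{I_l}(x)\|_2^2\le64^lm_l\|x\|_\infty^2 .
\end{equation}
Let $\X$ be the completion of $c_{00}$ under the Hilbertian norm given by
$$
\|x\|^2:=\|x\|_2^2+\sum_lQ_l(x).
$$
The unit vectors satisfy $1\le\|\be_j\|^2\le2$. The projections onto intervals of frequencies are uniformly bounded on $L_2([-\pi,\pi],|s|^{-1/2}ds)$ (see \cite{Ba}), so the unit vectors form a Schauder basis $\B$ of $\X$.

\medskip
\noindent\textbf{Step a) Summability:} Given $x\in\X$ and $\e>0$, choose $k$ such that $u:=x-P_{\{1,\dots,k\}}(x)$ has norm at most $\e$. For all large $m$, we have $m\ge2k$, and $A:=\pi(\{1,\dots,m\})$ contains $\supp(x)\cap\{1,\dots,k\}$. Then
$$
y:=x-\G_m^\pi(x)=u-P_A(u).
$$
At least $m/2$ elements of $A$ are greater than $k$, so $\|y\|_\infty^2\le2\e^2/m$. There are three possibilities for each $l$.
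\begin{itemize}
\item If $m<m_l$, then $Q_l(y)\le2Q_l(u)+2Q_l(P_A(u))\le2Q_l(u)+2\|P_{I_l}(u)\|_2^2$ by \eqref{eq:Q}.
\item If $m\in J_l$, then $Q_l(y)\le4^l\e^2$ by \eqref{eq:Q2}.
\item If $m\ge128^lm_l$, then $Q_l(y)\le2^{1-l}\e^2$ by \eqref{eq:Q2}.
\end{itemize}
Adding these estimates to $\|y\|_2^2\le\e^2$, we find that
$$
\|x-\G_m^\pi(x)\|\le\e\Big(3+\sum_{l:\,m\in J_l}2^l\Big)
$$
for all large $m$. These values of $m$ contribute at most $\e(3+\sum_l2^l4^{-l})=4\e$ to the sum in a), for every $n$. The finitely many remaining terms tend to $0$ as $n\to\infty$.

\medskip
\noindent\textbf{Step b) Failure of quasi-greediness:} Let $N:=|I_l|$ and $x:=\sum_{j\in I_l}(-1)^j\be_j$. The trigonometric polynomial associated with $x$ is bounded by $\sqrt2$ for $|s|\le\pi/2$. By Parseval's identity on the rest of the circle, $\|x\|^2\le c_1N$. The polynomial associated with $\one_{I_l}$ has modulus at least $N/2$ for $|s|\le1/N$, so
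$$
\|\one_{I_l}\|^2\ge c_2\,m_l^{-1/2}N^{3/2}=c_24^lN .
$$
Here $c_1,c_2>0$ are absolute constants. The sets $D$ and $E$ of even and odd elements of $I_l$ are both greedy sets of $x$, and $\one_{I_l}=P_D(x)-P_E(x)$. Since $l$ is arbitrary, $\B$ is not quasi-greedy.
\end{proof}

\begin{remark}\label{rem:signed}
Positivity cannot be dropped from Theorem~\ref{thm:tauber}. Add $\G_{n+1}^\pi-\G_n^\pi$ to the $n$th logarithmic mean. The resulting method satisfies \eqref{eq:gaps} with $L=3$ and $\delta=1$. However, $\G_{n+1}^\pi(x)-\G_n^\pi(x)\to0$ for every $x$, so this method still sums the greedy algorithm for the basis that Example~\ref{ex:hilbert} associates with the logarithmic method.
\end{remark}

\section{Open questions}\label{sec:q}

\begin{question}
Which methods with entries of arbitrary sign satisfy the conclusion of Theorem~\ref{thm:tauber}? By Proposition~\ref{prop:hausdorff} all regular Hausdorff methods do, and by Remark~\ref{rem:signed} condition \eqref{eq:gaps} is not sufficient.
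\end{question}

\begin{question}
Our proofs of Lemmas~\ref{lem:max}, \ref{lem:flat} and~\ref{lem:cut} use the convexity of the norm. Is a basis of a quasi-Banach space quasi-greedy whenever the Abel means of its greedy sums are uniformly bounded?
\end{question}

\section*{Annex: Summary of constants and notation}

\begin{center}
\begin{tabular}{c l c}\hline
\textbf{Symbol} & \textbf{Meaning} & \textbf{Equation}\\ \hline
$\C$ & Bound for the greedy means & \eqref{eq:MQG}\\
$L$, $\delta$ & Gap constants of the method & \eqref{eq:gaps}\\
$\Phi(A)$ & Largest norm on $A$ with coefficients at most $1$ & \eqref{eq:Phi}\\
$\Omega(x)$, $\tn{x}$ & Maximal functionals & \eqref{eq:max}\\
$\theta(t)$ & Threshold bound & \eqref{eq:flat}\\
$R_m^\pi$ & Gradual removal of the leading coordinates & \eqref{eq:R}\\
$\K$ & Bound for the maximal functional & \eqref{eq:K}\\ \hline
\end{tabular}
\end{center}

\end{document}
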